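\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\mathbf q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bJ}{\mathbf J}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\newcommand{\inj}{\operatorname{inj}}

\title{\bfseries Sharp Thresholds for Tur\'an-Goodness\\ and a Variational Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

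\begin{document}
\maketitle

\begin{abstract}
Call a graph $H$ $K_{r+1}$-Tur\'an-good if no $K_{r+1}$-free graph of large order $n$ has more copies of $H$ than the Tur\'an graph $T_r(n)$. Lidick\'y and Murphy conjectured that $r\ge v(H)+1$ always suffices. Zhao, Kang and Wang recently showed that $r\ge Cv(H)$ suffices for a large constant $C$.

We prove the conjecture, already for $r\ge v(H)$ and with a unique extremal graph, for every graph with at most $cv(H)^2$ edges and for almost all graphs. We also show that a $k$-degenerate graph of maximum degree $\Delta$ is $K_{r+1}$-Tur\'an-good for $r\ge\Delta+Ck$, whereas $\Delta+k/8-O(\sqrt\Delta)$ parts may be needed. One ingredient holds for every $H$: if $r\ge v(H)$, then the uniform distribution on $r$ colors maximizes the probability that a random coloring of $H$ is proper. This contains the ``shameful conjecture'' of Bartels and Welsh, first proved by Dong.
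\end{abstract}

\section{Introduction}

\subsection{Tur\'an-goodness and the Lidick\'y--Murphy conjecture}

The generalized Tur\'an problem asks for the largest number of copies of a graph $H$ in an $n$-vertex $F$-free graph. Its systematic study began with Alon and Shikhelman \cite{AS}; see \cite{Survey} for a survey. When $F=K_{r+1}$, the natural candidate is the balanced complete $r$-partite graph $T_r(n)$. In the terminology of Gerbner and Palmer \cite{GP}, $H$ is \emph{$K_{r+1}$-Tur\'an-good} if $T_r(n)$ is optimal for all large $n$. It is \emph{strictly} $K_{r+1}$-Tur\'an-good if, for all large $n$, no other graph is optimal. Gerbner and Palmer conjectured that every graph becomes Tur\'an-good once $r$ is large, and this was confirmed as follows.

\begin{theorem}[Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{MNNRW}]
Every graph $H$ is $K_{r+1}$-Tur\'an-good for $r\ge300v(H)^9$.
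\end{theorem}

Yang \cite{Yang} obtained a cubic bound, and Wang, Kang and Zhao \cite{WKZ} showed that $r\ge168e(H)$ suffices. A linear bound in $v(H)$ was proved by cluster expansion.

\begin{theorem}[Zhao, Kang and Wang \cite{ZKW}]\label{thm:ZKW}
For some absolute constant $C$, every graph $H$ with an edge is strictly $K_{r+1}$-Tur\'an-good for $r\ge Cv(H)$.
\end{theorem}

These results are steps toward the following conjecture, which we state as in \cite[Section~1]{MNNRW}.

\begin{conjecture}[Lidick\'y and Murphy \cite{LM}]\label{conj}
Every graph $H$ is $K_{r+1}$-Tur\'an-good for $r\ge v(H)+1$.
\end{conjecture}

The conjecture is asymptotically tight even for trees. By a theorem of Bollob\'as and Nikiforov \cite{BN} on degree powers, the star $K_{1,s}$ is not $K_{r+1}$-Tur\'an-good when $s\ge r+\lceil\sqrt{2r}\rceil$. Our first result reaches the conjectured threshold for all graphs below a fixed positive density.

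\begin{theorem}\label{thm:sparse}
There is an absolute constant $C$ such that every graph $H$ with an edge is strictly $K_{r+1}$-Tur\'an-good for
\[
r\ge\max\bigl\{v(H),\,C\sqrt{e(H)}\bigr\}.
\]
In particular, Conjecture~\ref{conj} holds whenever $e(H)\le v(H)^2/C^2$.
\end{theorem}

This contains Theorem~\ref{thm:ZKW}. It settles the conjecture for all sufficiently large trees, planar graphs, and graphs without a fixed complete bipartite subgraph. Our second result concerns dense graphs.

\begin{theorem}\label{thm:random}
Fix $0<p\le1/2$. With probability tending to $1$ as $h\to\infty$, the random graph $G(h,p)$ is strictly $K_{r+1}$-Tur\'an-good for all $r\ge h$. In particular, Conjecture~\ref{conj} holds for almost all graphs.
\end{theorem}

For graphs of small degeneracy, the order can be replaced by the maximum degree, again with leading constant $1$.

\begin{theorem}\label{thm:degenerate}
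There is an absolute constant $C$ such that the following hold for all integers $1\le k\le\Delta$.
\begin{enumerate}
\item Every $k$-degenerate graph of maximum degree $\Delta$ is strictly $K_{r+1}$-Tur\'an-good for $r\ge\Delta+Ck$.
\item If $k\ge11\sqrt\Delta$, then some $k$-degenerate graph of maximum degree $\Delta$ is not $K_{r+1}$-Tur\'an-good for $r=\Delta+\lfloor k/8\rfloor$.
\end{enumerate}
\end{theorem}

Together with the stars, this places the threshold for the class between $\Delta+k/8-O(\sqrt\Delta)$ and $\Delta+Ck$. It is therefore $(1+o(1))\Delta$ if and only if $k=o(\Delta)$. Forests and planar graphs of any order are Tur\'an-good for $r\ge\Delta+O(1)$. We do not prove Conjecture~\ref{conj} for all graphs; Section~\ref{sec:remarks} describes what remains.

\subsection{Random colorings}

For a probability vector $\bq=(q_1,\ldots,q_r)$, let $\Phi_H(\bq)$ be the probability that $H$ is properly colored when its vertices receive independent colors with distribution $\bq$. We regard $\Phi_H$ as a homogeneous polynomial and put $p_r(H)=\Phi_H(1/r,\ldots,1/r)$. If $H$ is $K_{r+1}$-Tur\'an-good, then the uniform vector must maximize $\Phi_H$. Fadnavis \cite{Fad1,Fad2} studied this property as a generalized birthday problem. She proved it for claw-free graphs, for stars with $r\ge v(H)$, and for all graphs when $r>4\cdot10^4\Delta(H)^4$. We prove it in the whole range of Conjecture~\ref{conj}.

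\begin{theorem}\label{thm:birthday}
Let $H$ have an edge and let $r\ge v(H)$. Then $\Phi_H(\bq)\le p_r(H)$ for every probability vector $\bq\in\mathbb R^r$, with equality only for the uniform vector.
\end{theorem}

Taking $\bq$ uniform on $r-1$ colors gives $p_{r-1}(H)\le p_r(H)$. For $r=v(H)$ this is the conjecture of Bartels and Welsh \cite{BW} proved by Dong \cite{Dong}, so we also obtain a short proof of that result.

\subsection{Notation and organization}

Throughout, $h=v(H)$, $m=e(H)\ge1$, $\Delta=\Delta(H)<r$, and $\bA$ is the adjacency matrix of $H$. The neighborhood and degree of $u\in V(H)$ are $N(u)$ and $d_u$. Sums over $(u,v)$ run over ordered pairs of distinct vertices. We write $\inj(H,G)$ for the number of injective homomorphisms $H\to G$, $\bJ$ for the all-ones matrix, $\|\cdot\|$ for the operator norm, and $\mu$ for Lebesgue measure.

We study an optimal graphon directly, without a series expansion. As in \cite{WKZ,ZKW}, we combine a cloning identity with the induction hypothesis for vertex-deleted subgraphs. From these we bound the measure of every nonneighborhood. We then shift a little mass from a nonneighborhood to its center. This is an infinitesimal form of Erd\H os's degree-majorization step \cite{Erdos}, and its second variation forces the graphon to be complete multipartite.

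Section~\ref{sec:var} contains the variational estimates, and Section~\ref{sec:profiles} proves Theorem~\ref{thm:birthday}. Section~\ref{sec:degree} gives the minimum-degree bound for sparse $H$. Sections~\ref{sec:sparse}, \ref{sec:random} and~\ref{sec:degenerate} prove Theorems~\ref{thm:sparse}, \ref{thm:random} and~\ref{thm:degenerate}.

\section{Variational estimates}\label{sec:var}

\subsection{Maximizers}

We use standard facts on graphons and homomorphism densities $t(H,W)$ from \cite{Lovasz}. A graphon $W$ is \emph{$K_{r+1}$-free} if $t(K_{r+1},W)=0$. It is \emph{multipartite with profile $\bq$} if $[0,1]$ splits into classes of measures $q_1,\ldots,q_r\ge0$ such that, almost everywhere, $W=0$ inside classes and $W=1$ between them. In that case $t(H,W)=\Phi_H(\bq)$. Let $W_r$ be such a graphon with uniform profile. A graph $J$ is \emph{$r$-good} if $t(J,W)\le p_r(J)$ for all $K_{r+1}$-free $W$. Edgeless graphs are $r$-good.

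By compactness, $t(H,\cdot)$ attains its maximum over $K_{r+1}$-free graphons. Replacing $W$ by $\1_{W>0}$ keeps it $K_{r+1}$-free and does not decrease $t(H,W)$. A \emph{maximizer} is a $\{0,1\}$-valued graphon that attains the maximum and vanishes on the diagonal.

Let $W$ be $\{0,1\}$-valued with $t(H,W)>0$. Put
\[
B_x=\{y:W(x,y)=0\},\qquad \rho(x)=\mu(B_x),\qquad \rho=\operatorname*{ess\,sup}_x\rho(x).
\]
For $S\subseteq V(H)$ and a function $\psi$ of $(x_v)_{v\notin S}$, define
\[
\br{\psi}_S=\frac1{t(H,W)}\int\psi\prod_{vw\in E(H-S)}W(x_v,x_w)\prod_{v\notin S}\dd x_v .
\]
We abbreviate the subscripts $\{u\}$ and $\{u,v\}$ to $u$ and $uv$. For $S=\varnothing$ this is the expectation $\E$ of a probability measure $\Prb$, the law of a random homomorphism. A vertex set $T$ \emph{meets} $B\subseteq[0,1]$ if $x_v\in B$ for some $v\in T$, and otherwise it \emph{avoids} $B$.

Inside $\br{\cdot}_S$, let $L_u=[0,1]\setminus\bigcup_{v\in N(u)\setminus S}B_{x_v}$ be the set of positions available to $u$. If $u\notin S$ and $\psi$ does not depend on $x_u$, then
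\begin{equation}\label{eq:insert}
\br{\psi\1_{x_u\in B}}_S=\br{\psi\,\mu(B\cap L_u)}_{S\cup\{u\}}.
\end{equation}
In other words, $x_u$ is uniform on $L_u$ given all other positions. Set
\[
\lambda_u=\br{1}_u\ge1,\qquad f_u(z)=\br{\1_{z\in L_u}}_u .
\]
Then $f_u$ is the density of $x_u$ under $\Prb$, and \eqref{eq:insert} gives
\begin{equation}\label{eq:f}
f_u(z)\ge\Prb(N(u)\text{ avoids }B_z),\qquad
\lambda_u-f_u(z)\ge\E\frac{\1_{z\notin L_u}}{\mu(L_u)}\ge\Prb(N(u)\text{ meets }B_z).
\end{equation}

\begin{lemma}\label{lem:first}
If $W$ is a maximizer, then $\E\prod_ug(x_u)\le(\int g)^h$ for every bounded measurable $g>0$. Moreover,
\begin{equation}\label{eq:clone}
\sum_uf_u(z)=h\qquad\text{for almost every }z.
\end{equation}
\end{lemma}

\begin{proof}
Reweighting $\mu$ by $g/\int g$ gives another $K_{r+1}$-free graphon, which proves the inequality. Take $g=1+s\1_B$ and differentiate at $s=0$ to get $\int_B\sum_uf_u=h\mu(B)$ for every $B$.
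\end{proof}

Call $W$ \emph{tame} if $\br1_S\le p_r(H-S)/p_r(H)$ for all $S\subseteq V(H)$. Clearly $W_r$ is tame.

\begin{lemma}\label{lem:tame}
If all proper induced subgraphs of $H$ are $r$-good, then every maximizer is tame. Every tame $W$ satisfies
\begin{equation}\label{eq:lambda}
\lambda_u-1\le\frac{d_u}{r-d_u}.
\end{equation}
If in addition $p_r(J-u)\le\Lambda p_r(J)$ for all induced subgraphs $J$ of $H$ and all $u\in V(J)$, then
\begin{equation}\label{eq:basic}
\br\psi_S\le\Lambda^{|S|+|T|}\int\psi\dd\mu^T
\end{equation}
whenever $\psi\ge0$ depends only on $(x_v)_{v\in T}$ and $T\cap S=\varnothing$.
\end{lemma}

\begin{proof}
A maximizer has $t(H,W)\ge p_r(H)$, which gives the first assertion. A proper coloring of $H-u$ has at least $r-d_u$ extensions, which gives \eqref{eq:lambda}. Dropping the edges at $T$ shows that $\br\psi_S\le\br1_{S\cup T}\int\psi\dd\mu^T$, which gives \eqref{eq:basic}.
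\end{proof}

\subsection{The second variation}

Define
\[
\tau=\iint W(y,y')\,\mu(B_y\cap B_{y'})\dd y\dd y'=\iint(1-W(z,y))\,\mu(B_z\setminus B_y)\dd y\dd z .
\]
Both integrals measure the triples that span exactly one prescribed edge.

\begin{lemma}\label{lem:tau}
A maximizer with $\tau=0$ is multipartite.
\end{lemma}

\begin{proof}
For almost all pairs with $W(z,y)=0$, the sets $B_z$ and $B_y$ agree up to a null set. Thus, for almost every $z$, $W$ is almost everywhere $0$ inside $B_z$ and $1$ between $B_z$ and its complement. Remove such a class of positive measure and repeat. This is possible while the remainder has positive measure, since the remainder is $K_{r+1}$-free. The process ends after at most $r$ steps.
\end{proof}

For $z\in[0,1]$, define a signed measure $\sigma_z$ and a number $P(z)$ by
\[
\sigma_z(L)=\mu(B_z\cap L)-\rho(z)\1_{z\in L},\qquad
P(z)=\sum_{(u,v):\,uv\in E(H)}\Prb(x_u,x_v\in B_z).
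\]

\begin{lemma}\label{lem:second}
If $W$ is a maximizer, then for almost every $z$,
\begin{equation}\label{eq:second}
\sum_u\br{\sigma_z(L_u)}_u=0,\qquad
P(z)\le-\sum_{(u,v):\,uv\notin E(H)}\br{\sigma_z(L_u)\sigma_z(L_v)}_{uv}.
\end{equation}
\end{lemma}

\begin{proof}
The first sum equals $\int_{B_z}\sum_uf_u-\rho(z)\sum_uf_u(z)$, which vanishes by \eqref{eq:clone}.

For $0\le s\le1$, the probability measure $\mu-s\sigma_z$ moves a fraction $s$ of $B_z$ to an atom at $z$. For almost every $z$, the neighborhood of $z$ has $K_r$-density zero, and $W(z,z)=0$. Hence $W$ is still $K_{r+1}$-free with respect to this measure. Its $H$-density is a polynomial $\phi(s)$ with $\phi(s)\le\phi(0)$ on $[0,1]$. We have just shown that $\phi'(0)=0$, so $\phi''(0)\le0$.

Now $\phi''(0)$ is a sum over $(u,v)$ of integrals in which $x_u$ and $x_v$ are integrated against $\sigma_z$. If $uv\in E(H)$, then the factor $W(x_u,x_v)$ kills every term involving the atom, leaving $t(H,W)\Prb(x_u,x_v\in B_z)$. Otherwise the integral is $t(H,W)\br{\sigma_z(L_u)\sigma_z(L_v)}_{uv}$.
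\end{proof}

\begin{corollary}\label{cor:spectral}
Let $-\theta$ be the least eigenvalue of the complement of $H$. If $W$ is a maximizer with $\Delta\rho<1$, then for almost every $z$,
\[
P(z)\le\theta\rho\sum_u\br{\frac{|\sigma_z(L_u)|}{\mu(L_u)}}_u .
\]
\end{corollary}

\begin{proof}
Since $\mu(L_u)\ge1-\Delta\rho>0$, we may put $Z_u=\sigma_z(L_u)/\mu(L_u)$. By \eqref{eq:insert}, the terms on the right of \eqref{eq:second} are $\E Z_uZ_v$. Hence $P(z)\le\theta\sum_u\E Z_u^2$. Finally, $\E Z_u^2=\br{\sigma_z(L_u)^2/\mu(L_u)}_u$ and $|\sigma_z(L_u)|\le\rho$.
\end{proof}

The positive and negative parts of the number $\sigma_z(L_u)$ are $\1_{z\notin L_u}\mu(B_z\cap L_u)$ and $\1_{z\in L_u}\mu(B_z\setminus L_u)$. Put $g_z^+(x)=\1_{x\in B_z}\mu(B_z\setminus B_x)$ and $g_z^-(x)=\1_{x\notin B_z}\mu(B_z\cap B_x)$. Then
\begin{equation}\label{eq:g}
\sigma_z(L_u)^\pm\le\sum_{w\in N(u)}g_z^\pm(x_w),\qquad \iint g_z^\pm(x)\dd x\dd z=\tau .
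\end{equation}

\subsection{Transfer to finite graphs}

The next lemma is a standard stability argument; compare \cite{ChenLiu}.

\begin{lemma}\label{lem:transfer}
Suppose that every maximizer is multipartite with uniform profile, and that
\begin{equation}\label{eq:hessian}
(\partial_1-\partial_2)^2\Phi_H(1/r,\ldots,1/r)<0 .
\end{equation}
Then $H$ is $r$-good and strictly $K_{r+1}$-Tur\'an-good.
\end{lemma}

\begin{proof}
Clearly $H$ is $r$-good. If $W$ attains the maximum, then $\1_{W>0}$ is multipartite with uniform profile. A fixed edge of $H$ receives any given pair of distinct colors in some proper coloring, so $W=\1_{W>0}$ almost everywhere. Thus $W$ has edge density $1-1/r$.

Let $G$ be an extremal $n$-vertex graph, with $n\to\infty$. By compactness, $e(G)=(1-1/r+o(1))n^2/2$. By the Erd\H os--Simonovits stability theorem \cite{Sim}, $G$ differs in $o(n^2)$ pairs from a copy of $T_r(n)$, with parts $V_1,\ldots,V_r$ say. Every vertex $x$ lies in at least $(hp_r(H)-o(1))n^{h-1}$ embeddings of $H$. Otherwise we could gain by replacing $x$ with a twin of a vertex lying in the most embeddings.

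Let $\alpha_i=|N_G(x)\cap V_i|/|V_i|$. Since $N_G(x)$ is $K_r$-free, some $\alpha_i$ is $o(1)$, say $\alpha_1$. The number of embeddings through $x$ is $(Q(\alpha)+o(1))n^{h-1}$, where
\[
Q(\alpha)=r^{1-h}\sum_u\ \sum_{c\text{ proper on }H-u}\ \prod_{v\in N(u)}\alpha_{c(v)} .
\]
The polynomial $Q(0,\alpha_2,\ldots,\alpha_r)$ has nonnegative coefficients, involves each of its variables, and equals $hp_r(H)$ when they are all $1$. Therefore $\alpha_i=1-o(1)$ for $i\ge2$, and $\delta(G)\ge(1-1/r-o(1))n$.

By the Andr\'asfai--Erd\H os--S\'os theorem \cite{AES}, a $K_{r+1}$-free graph with $\delta(G)>\frac{3r-4}{3r-1}n$ is $r$-partite. So $G$ is $r$-partite, with part sizes $n_i=(1/r+o(1))n$. It is complete $r$-partite, because every edge of its completion lies in a copy of $H$.

Finally, $n^{-h}\inj(H,K_{n_1,\ldots,n_r})$ is a symmetric polynomial in $(n_i/n)_i$ whose coefficients differ from those of $\Phi_H$ by $O_{H,r}(1/n)$. Fix $n_i+n_j$ and all other sizes. By \eqref{eq:hessian}, the count is an even and strictly concave function of $n_i-n_j$ in the relevant range. Hence $|n_i-n_j|\le1$.
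\end{proof}

\section{Color profiles and the proof of Theorem~\ref{thm:birthday}}\label{sec:profiles}

\begin{lemma}\label{lem:share}
Let $J$ have $n+1\le s$ vertices, and let $u\in V(J)$. In a uniformly random proper $s$-coloring of $J$, the expected number of other vertices with the color of $u$ is at most $n/s$. The inequality is strict unless $u$ is isolated.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $u$. Given the other colors, the color of $u$ is uniform on at least $s-d$ values. So the expectation is at most $(n-d)/(s-d)$, which is less than $n/s$ when $d>0$.
\end{proof}

For distributions $\pi_1,\ldots,\pi_h$ on $[r]$, take a uniformly random ordering $v_1,\ldots,v_h$ of $V(H)$ and color each $v_j$ independently according to $\pi_j$. Let $\Psi(\pi_1,\ldots,\pi_h)$ be the probability that the coloring is proper. Then $\Psi$ is symmetric and multilinear, and $\Psi(\bq,\ldots,\bq)=\Phi_H(\bq)$. Let $\nu_s$ be the uniform distribution on $[s]$.

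\begin{lemma}\label{lem:replace}
If $j\le h\le r$ and $s_1\le\cdots\le s_j\le r$, then
\[
\Psi(\nu_{s_1},\ldots,\nu_{s_j},\nu_r,\ldots,\nu_r)\le\Psi(\nu_{s_1},\ldots,\nu_{s_{j-1}},\nu_r,\nu_r,\ldots,\nu_r).
\]
\end{lemma}

\begin{proof}
Condition on $v_1,\ldots,v_{j-1}$ and their colors, which we may assume to be proper. Call a color \emph{fresh} if it is not used on these vertices. There are at least $h-j+1$ fresh colors, and all colors above $s_j$ are fresh.

Take a uniformly random proper extension to the other $h-j+1$ vertices, and let $N_i$ be the number of them with color $i$. Since $v_j$ is uniform among these vertices, the probability of a proper coloring when $v_j$ is given color $i$ is proportional to the mean of $N_i$. This mean is the same for all fresh colors. It suffices to show that it is no larger for a used color $i$, because its average over $[s_j]$ is then at most its average over $[r]$.

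Condition further on the color classes of all used colors other than $i$. Some $n\le h-j+1$ vertices remain, to be colored with $i$ and the fresh colors. These are $s\ge n+1$ colors in all. Color $i$ is forbidden at certain vertices, which we model by joining them to one new vertex of color $i$. By Lemma~\ref{lem:share}, the conditional mean of $N_i$ is at most $n/s$. The $s-1$ fresh colors share the remaining vertices symmetrically, so each has conditional mean at least $n/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:birthday}]
Assume $q_1\ge\cdots\ge q_r$, so that $\bq$ is a convex combination of $\nu_1,\ldots,\nu_r$. Then $\Phi_H(\bq)$ is a convex combination of the values $\Psi(\nu_{s_1},\ldots,\nu_{s_h})$ with $s_1\le\cdots\le s_h$. Applying Lemma~\ref{lem:replace} for $j=h,\ldots,1$ bounds each of them by $p_r(H)$.

For strictness, let $e_i$ be the point mass at $i$, and put
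\[
\alpha=\Psi(e_1,e_1,\nu_r,\ldots,\nu_r),\qquad\beta=\Psi(e_1,e_2,\nu_r,\ldots,\nu_r).
\]
Then $p_r(H)=\alpha/r+(1-1/r)\beta$. Two random distinct vertices share a color in a uniform proper coloring with probability $\alpha/(rp_r(H))$. This is less than $1/r$ by Lemma~\ref{lem:share}, so $\alpha<\beta$. If $\bq$ is not uniform, then some $\nu_s$ with $s<r$ has positive weight, and
\[
\Psi(\nu_s,\ldots,\nu_s)\le\Psi(\nu_s,\nu_s,\nu_r,\ldots,\nu_r)=\alpha/s+(1-1/s)\beta<p_r(H).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:reduce}
If $r\ge h$ and every maximizer has $\tau=0$, then $H$ is $r$-good and strictly $K_{r+1}$-Tur\'an-good.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:tau} and Theorem~\ref{thm:birthday}, every maximizer is multipartite with uniform profile. The left side of \eqref{eq:hessian} is $2h(h-1)(\alpha-\beta)<0$. Apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{The minimum-degree bound}\label{sec:degree}

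Let $\eps>0$ be a small absolute constant, chosen last. Constants in $O(\cdot)$, and positive constants denoted by $c$, are absolute and independent of $\eps$. We treat two cases together:
\begin{itemize}
\item[(A)] $h\le r$ and $2m\le\eps^2r^2$. Here we put $k=\sqrt{2m}$ and $\eta=0$.
\item[(B)] $H$ is $k$-degenerate and $r\ge\Delta+k/\eps$. Here we put $\eta=k/(2\eps r)\le1/2$.
\end{itemize}
In both cases $H$ has degeneracy at most $k$, and $1\le k\le\eps r$. Order $V(H)$ so that each vertex has at most $k$ earlier neighbors, and direct each edge toward its earlier end. We write $N^\pm(u)$ and $d_u^\pm$ for out- and in-neighborhoods and their sizes, so that $d_u^+\le k$.

\subsection{Local estimates}

The first lemma adapts a standard convexity estimate for available colors; see, for example, \cite{HV}.

\begin{lemma}\label{lem:Lambda}
We have $p_r(J-u)\le\Lambda p_r(J)$ with $\Lambda=2e^8$, for every induced subgraph $J$ of $H$ and every $u\in V(J)$.
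\end{lemma}

\begin{proof}
The ratio $p_r(J)/p_r(J-u)$ is the expected fraction of colors missing from $N_J(u)$ in a uniform proper coloring of $J-u$. In case (A), let $N_0$ consist of the $v\in N_J(u)$ with $d_v\le r/4$. In case (B), let it consist of those with at most $4k$ neighbors in $N_J(u)$. Counting edges gives $|N_J(u)\setminus N_0|\le r/2$ in both cases.

Condition on all colors outside $N_0$. A set $R$ of at least $r/2$ colors is missing from $N_J(u)\setminus N_0$. Each $v\in N_0$ has a list $\mathcal L_v$ of at least $8$ colors still allowed, and at most $|\mathcal L_v|/2$ neighbors in $N_0$. Given all other colors, $v$ therefore has color $i$ with probability at most $\pi_{v,i}=2\cdot\1_{i\in\mathcal L_v}/|\mathcal L_v|\le1/4$. So $i$ is missing from $N_0$ with probability at least $\exp(-2\sum_v\pi_{v,i})$. Since $\sum_{v,i}\pi_{v,i}\le2r$, Jensen's inequality shows that at least $|R|e^{-4r/|R|}\ge re^{-8}/2$ colors are missing on average.
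\end{proof}

Thus every tame $W$ satisfies \eqref{eq:basic} with this $\Lambda$. Together with \eqref{eq:lambda}, this gives $\lambda_u-1=O(d_u/r)$.

\begin{lemma}\label{lem:avoid}
Fix $b\ge1$ and let $\eps$ be small in terms of $b$. Let $W$ be tame and $\mu(B)\le b/r$. If $a_u\in[0,1]$ and $\sum_ua_u\ge m/r$, then
\begin{equation}\label{eq:avoid1}
\sum_ua_u\Prb(N(u)\text{ avoids }B)\ge\tfrac12e^{-2b}\sum_ua_u .
\end{equation}
Moreover,
\begin{equation}\label{eq:avoid2}
\sum_{uv\in E(H)}\Prb(N(u)\cup N(v)\text{ avoids }B)\ge\tfrac14e^{-2b}m .
\end{equation}
\end{lemma}

\begin{proof}
If an event $E$ does not depend on $x_v$, then \eqref{eq:insert} gives
\[
\Prb(E,\ x_v\in B)\le\mu(B)\br{\1_E}_v\le\mu(B)\bigl(\Prb(E)+\lambda_v-1\bigr).
\]
Apply this to the in-neighbors of $u$ in turn, and use \eqref{eq:basic} for the out-neighbors. We get
\[
\Prb(N(u)\text{ avoids }B)\ge(1-b/r)^r-\frac br\sum_{v\in N^-(u)}(\lambda_v-1)-\frac{\Lambda bk}r .
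\]
Each $v$ lies in at most $k$ in-neighborhoods. The weighted sum of the errors is thus $O(bk/r)(m/r+\sum_ua_u)$, which proves \eqref{eq:avoid1}.

For \eqref{eq:avoid2}, apply \eqref{eq:avoid1} with $a_v=d_v^-/r$ to handle the heads of the edges. The tails cost at most $\sum_ud_u^+\Prb(N(u)\text{ meets }B)\le2\Lambda bkm/r$.
\end{proof}

\begin{corollary}\label{cor:edge}
Let $W$ be tame with $\rho=O(1/r)$, and let $f_{uv}$ be the joint density of $(x_u,x_v)$. Then
\[
\sum_{(u,v):\,uv\in E(H)}f_{uv}(y,y')\ge cm\,W(y,y')\quad\text{almost everywhere},\qquad\int P(z)\dd z\ge cm\tau .
\]
\end{corollary}

\begin{proof}
For an edge $uv$, \eqref{eq:insert} gives
\[
f_{uv}(y,y')=W(y,y')\br{\1_{y\in L_u}\1_{y'\in L_v}}_{uv}\ge W(y,y')\,\Prb(N(u)\cup N(v)\text{ avoids }B_y\cup B_{y'}).
\]
Now \eqref{eq:avoid2} gives the first bound. Multiply it by $\mu(B_y\cap B_{y'})$ and integrate to obtain the second.
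\end{proof}

\subsection{A minimum principle}

Call $u$ \emph{heavy} if $d_u>r/16$, and \emph{light} otherwise. The set $D$ of heavy vertices has $|D|\le32m/r$. A heavy vertex is \emph{deep} if it has more than $r/64$ heavy neighbors. Since $D$ spans at most $k|D|$ edges, there are at most $128k|D|/r$ deep vertices. In case (A) there are none, since $|D|\le r/64$.

Let $m'$ be the number of edges with two light ends, and let $d_w^*$ be the number of light in-neighbors of $w$. Put $a_w=1$ for heavy $w$, and $a_w=8d_w^*/r\le1/2$ for light $w$. Then
\begin{equation}\label{eq:weights}
a:=\sum_wa_w=|D|+\frac{8m'}r\ge\frac mr,\qquad d_w^*\ge\frac{ra_w}{32}\quad\text{unless $w$ is deep}.
\end{equation}
We study the probability density $F=a^{-1}\sum_wa_wf_w$. The idea is that a point with a large nonneighborhood cannot nearly minimize $F$, while $F$ is bounded below at points with a small one.

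\begin{lemma}\label{lem:super}
Let $W$ be a tame maximizer. For almost every $z$ and every $B\subseteq B_z$,
\begin{equation}\label{eq:key1}
F(z)\ge\eta+\frac1{2a}\Bigl(\sum_wd_w^*\Prb(x_w\in B)-\sum_{u\notin D}\ \sum_{\{w,w'\}\subseteq N^+(u)}\Prb(x_w,x_{w'}\in B)\Bigr),
\end{equation}
where $w\ne w'$. Consequently, if $\mu(B)=b/r$ with $b\ge1$, then
\begin{equation}\label{eq:key2}
F(z)\ge\eta+\frac r{64}\int_BF-O(b^2k/r).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:clone},
\begin{equation}\label{eq:split}
aF(z)=a-\sum_{u\notin D}(1-a_u)(\lambda_u-1)+\sum_{u\notin D}(1-a_u)(\lambda_u-f_u(z)).
\end{equation}
For light $u$ and $0\le s_u\le d_u$, \eqref{eq:lambda} gives
\[
\lambda_u-1\le\frac{s_u}{r-s_u}+\frac{2(d_u-s_u)}r .
\]
In case (A), let $s_u$ be the number of heavy neighbors of $u$. Using $h\le r$, we obtain
\[
\sum_{u\notin D}(\lambda_u-1)\le(h-|D|)\frac{|D|}{r-|D|}+\frac{4m'}r\le a .
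\]
In case (B), let $s_u\le k$ be the number of heavy out-neighbors of $u$. Then
\[
\sum_{u\notin D}(\lambda_u-1)\le\frac{\Delta|D|}{r-k}+\frac{2k|D|+4m'}r\le(1-\eta)a .
\]
So the first two terms of \eqref{eq:split} total at least $\eta a$. By \eqref{eq:f}, the last term is at least $\frac12\sum_{u\notin D}\Prb(N^+(u)\text{ meets }B)$. The Bonferroni inequality now gives \eqref{eq:key1}.

By \eqref{eq:weights} and \eqref{eq:basic}, the first sum in \eqref{eq:key1} is at least $\frac{ra}{32}\int_BF-O(bk|D|/r)$, the error coming from deep vertices. The second sum is $O(b^2km/r^2)$. Since $|D|\le a$ and $m\le ra$, \eqref{eq:key2} follows.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $W$ be a tame maximizer. Then $\operatorname{ess\,inf}F>0$. For almost every $z$ and every $B\subseteq B_z$ of measure $256/r$, we have $F(z)\ge\frac r{128}\int_BF$.
\end{lemma}

\begin{proof}
In case (B), taking $B=\varnothing$ in \eqref{eq:key1} gives $F\ge\eta>0$, and $\eta$ absorbs the error in \eqref{eq:key2}. In case (A) there is no such slack, so we need a multiplicative error bound.

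Since $\int F=1$ and $F\le\Lambda$, the set $Y_0=\{F\ge1/2\}$ has measure at least $1/(2\Lambda)$. For almost every $z$ we have $\mu(B_z\cap Y_0)<256\Lambda/r$, since otherwise \eqref{eq:key2} gives $F(z)\ge2\Lambda-O(\eps)$. Hence $\int_{Y_0}\rho(y)\dd y=O(1/r)$. By Markov's inequality, there are $Y\subseteq Y_0$ and an absolute constant $K\ge1$ such that
\[
\mu(Y)\ge2/K,\qquad \rho(y)\le K/r\ \ (y\in Y),\qquad \mu(B_z\cap Y)\le K/r\ \ \text{for almost every }z .
\]
So, outside a null set, any set of at most $r/K^2$ points has a common neighborhood of measure at least $1/K$ in $Y$. Embedding $H-w$ greedily into $Y\setminus B_z$ in the degeneracy order gives $f_w(z)\ge K^{-h}$. This proves the first assertion.

Fix $w\ne w'$ and consider a random homomorphism of $H-w'$. Condition on $x_w$ and on all $x_v$ with $d_v>r/K^2$. These are at most $1+2mK^2/r\le r/K^2$ points, so they have a common neighborhood $Y'\subseteq Y$ with $\mu(Y')\ge1/K$. Let $y\in Y'$. Each remaining vertex, given all the others, is uniform on a set of measure at least $1/K$, and so falls in $B_y$ with probability at most $K^2/r$. Thus $y\in L_{w'}$ with conditional probability at least $(1-K^2/r)^r$, and the conditional mean of $\mu(L_{w'})$ is at least $c$. By \eqref{eq:insert},
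\[
\Prb(x_w,x_{w'}\in B)\le\mu(B)\br{\1_{x_w\in B}}_{w'}\le\frac{\mu(B)}c\br{\1_{x_w\in B}\,\mu(L_{w'})}_{w'}=O(1/r)\,\Prb(x_w\in B).
\]
The second sum in \eqref{eq:key1} is therefore at most $O(k/r)\le1/2$ times the first. There are no deep vertices, so \eqref{eq:weights} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:rho}
In cases \textup{(A)} and \textup{(B)}, every tame maximizer has $\rho=O(1/r)$.
\end{theorem}

\begin{proof}
Let $\alpha=\operatorname{ess\,inf}F>0$. By Lemma~\ref{lem:exact}, almost every $z$ with $F(z)<2\alpha$ has $\rho(z)<256/r$. For such $z$, \eqref{eq:f} and \eqref{eq:avoid1} give $F(z)\ge c$. Hence $\alpha\ge c/2$. Put $b=256\Lambda/c$. If $\rho(z)\ge b/r$ on a set of positive measure, then \eqref{eq:key2} gives $F(z)\ge2\Lambda-O(\eps)$ almost everywhere on it. This contradicts $F\le\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

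Take $C=\sqrt2/\eps$, so that the hypothesis is (A). We prove by induction on $h$ that $H$ is $r$-good and strictly $K_{r+1}$-Tur\'an-good. The hypothesis passes to induced subgraphs. So every maximizer $W$ is tame, and $\rho=O(1/r)$ by Theorem~\ref{thm:rho}.

By \eqref{eq:second} and \eqref{eq:g}, for almost every $z$,
\[
P(z)\le2\sum_{(u,v):\,uv\notin E(H)}\ \sum_{w\in N(u)}\ \sum_{w'\in N(v)}\br{g_z^+(x_w)\,g_z^-(x_{w'})}_{uv}.
\]
There are at most $4m^2$ terms. Those with $w=w'$ vanish, because $g_z^+g_z^-=0$. Since $\int g_z^-\le\rho^2$, \eqref{eq:basic} bounds each other term by $\Lambda^4\rho^2\int g_z^+$. Integrating over $z$ and using Corollary~\ref{cor:edge}, we obtain
\[
cm\tau\le8\Lambda^4m^2\rho^2\tau=O(\eps^2)\,m\tau .
\]
Hence $\tau=0$, and Corollary~\ref{cor:reduce} completes the induction.\qed

\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

With probability tending to $1$, the graph $G(h,p)$ has an edge and satisfies $\Delta\le0.505h$. It also satisfies $\|\bA-p\bJ\|=o(h)$, because the trace of $(\bA-p\bJ)^4$ has mean $O(h^3)$. It therefore suffices to prove the following deterministic statement.

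\begin{theorem}\label{thm:quasi}
There is an absolute constant $\delta>0$ with the following property. Let $H$ have an edge, and suppose that for some $0<p\le1/2$,
\[
r\ge\max\{h,1/\delta\},\qquad\Delta\le0.505r,\qquad\|\bA-p\bJ\|\le\delta r .
\]
Then $H$ is $r$-good and strictly $K_{r+1}$-Tur\'an-good.
\end{theorem}

\begin{proof}
The hypotheses pass to induced subgraphs. By induction on $h$, every maximizer $W$ is tame, and \eqref{eq:basic} holds with $\Lambda=3$. By Section~\ref{sec:sparse}, we may assume $2m>\eps^2r^2$. For small $\delta$ we then have $h\ge\eps r$ and $\gamma:=ph/r\in[\eps^2/2,1/2]$. In this proof, $o(1)$ tends to zero with $\delta$, uniformly in $H$, $W$, $r$ and $p$. Let $u$ be a uniformly random vertex of $H$, independent of the random homomorphism.

We first show that, uniformly in $B\subseteq[0,1]$,
\begin{equation}\label{eq:mix}
\Prb(N(u)\text{ avoids }B)\le(1-p\mu(B))^h+o(1).
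\end{equation}
For each $T\subseteq V(H)$, the norm bound shows that all but $o(h)$ vertices have $p|T|+o(h)$ neighbors in $T$. By induction on a fixed $j$, all but $o(h^j)$ sets of $j$ vertices have $((1-p)^j+o(1))h$ common nonneighbors. Suppose $\mu(B)\le b/r$ with $b$ fixed, and let $S=\{v:x_v\in B\}$. Then $\E|S|\le b$ by \eqref{eq:clone}. By \eqref{eq:basic}, $S$ equals any given $j$-set with probability at most $(3b/h)^j$. So the left side of \eqref{eq:mix} is $\E(1-p)^{|S|}+o(1)$, and Lemma~\ref{lem:first} with $g=1-p\1_B$ gives \eqref{eq:mix}. For larger $B$, passing to a subset of measure $b/r$ gives the bound $e^{-\gamma b}+o(1)$. As $b$ is arbitrary, \eqref{eq:mix} follows.

Next fix $j$, and let $n$ be binomial with parameters $h$ and $p$. By \eqref{eq:mix},
\[
\E\mu(L_u)^j\le\int\bigl(1-p\mu(B_{y_1}\cup\cdots\cup B_{y_j})\bigr)^h\dd y_1\cdots\dd y_j+o(1)=\E_n\,t(K_{j,n},W)+o(1).
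\]
With probability $1-o(1)$ we have $n=(\gamma+o(1))r$. Then $K_{j,n}$ satisfies (A), so it is $r$-good, and
\[
t(K_{j,n},W)\le p_r(K_{j,n})\le j^2/r+(1-j/r)^n=e^{-j\gamma}+o(1).
\]
Since $j$ is arbitrary, Markov's inequality gives $\mu(L_u)\le e^{-\gamma}+o(1)$ with probability $1-o(1)$.

Almost all degrees of $H$ are $(\gamma+o(1))r$. Combining \eqref{eq:lambda}, \eqref{eq:clone}, \eqref{eq:f} and \eqref{eq:mix}, we get for almost every $z$
\[
\frac\gamma{1-\gamma}+o(1)\ge\frac1h\sum_v(\lambda_v-f_v(z))\ge\E\frac{\1_{z\notin L_u}}{\mu(L_u)}\ge e^\gamma\bigl(1-e^{-\gamma r\rho(z)}\bigr)-o(1).
\]
On the other hand, for $0<\gamma\le1/2$,
\[
e^\gamma(1-e^{-1.96\gamma})\ge2\sinh(0.98\gamma)\ge1.96\gamma(1+0.16\gamma^2)\ge1.01\frac\gamma{1-\gamma}.
\]
Thus $\rho\le1.96/r$, and $\mu(L_v)\ge1-\Delta\rho>1/100$ for every $v$.

The complement of $H$ has adjacency matrix $(1-p)\bJ-\mathbf I-(\bA-p\bJ)$, so $\theta\le2\delta r$ in Corollary~\ref{cor:spectral}. By the first identity in \eqref{eq:second},
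\[
\sum_v\br{|\sigma_z(L_v)|}_v=2\sum_v\br{\sigma_z(L_v)^+}_v=2\sum_v\Prb(x_v\in B_z,\ N(v)\text{ meets }B_z)\le2P(z).
\]
Corollary~\ref{cor:spectral} now gives $P(z)\le800\delta P(z)$, so $P=0$ almost everywhere. Since $\Delta\rho<1$, greedy embedding shows that the ends of an edge of $H$ have positive joint density at almost every $(y,y')$ with $W(y,y')=1$. Hence $\int P=0$ forces $\tau=0$, and Corollary~\ref{cor:reduce} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:degenerate}}\label{sec:degenerate}

For part (1), take $C=1/\eps$, so that we are in case (B). We again include $r$-goodness in the conclusion and use induction on $h$. Thus every maximizer is tame and has $\rho=O(1/r)$. As $h$ may now be much larger than $r$, neither Theorem~\ref{thm:birthday} nor the count in Section~\ref{sec:sparse} is available.

\subsection{Sharpening the degree bound}

Put $\xi_u=r^{-2}\bigl(kd_u+\sum_{v\in N^-(u)}d_v\bigr)$, so that $\sum_u\xi_u\le4km/r^2$.

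\begin{lemma}\label{lem:expand}
If $W$ is tame and $\rho=O(1/r)$, then for almost every $z$,
\begin{equation}\label{eq:expand}
f_u(z)=\lambda_u(1-\rho(z))^{d_u^-}-\sum_{w\in N^+(u)}\int_{B_z}f_w+O(\xi_u).
\end{equation}
\end{lemma}

\begin{proof}
Write $B=B_z$. For $w\in N^+(u)$, \eqref{eq:insert} and \eqref{eq:basic} give
\[
\br{\1_{x_w\in B}}_u-\int_Bf_w=\br{\1_{x_w\in B}(1-\mu(L_u))}_u=O(d_u/r^2).
\]
By the Bonferroni inequalities and \eqref{eq:basic},
\[
\br{\1_{N^+(u)\text{ avoids }B}}_u=\lambda_u-\sum_{w\in N^+(u)}\int_Bf_w+O(kd_u/r^2).
\]
Now let $v\in N^-(u)$, and let the event $E$ not depend on $x_v$. Then
\[
\bigl|\br{\1_E(\1_{x_v\in B}-\mu(B))}_u\bigr|\le\br{\mu(B\setminus L_v)+\mu(B)(1-\mu(L_v))}_{uv}=O(d_v/r^2).
\]
Here we used $\mu(B\setminus L_v)\le\sum_{w\in N(v)\setminus\{u\}}\mu(B\cap B_{x_w})$ and $\int\mu(B\cap B_y)\dd y\le\rho^2$. So requiring the in-neighbors in turn to avoid $B$ multiplies the preceding estimate by $(1-\mu(B))^{d_u^-}$, with total error $O(\xi_u)$. This factor is $1-O(d_u/r)$, so it may be omitted from the sum over $N^+(u)$, which is $O(k/r)$.
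\end{proof}

\begin{lemma}\label{lem:sharp}
Every maximizer satisfies $\rho\le2/r\le\eta\le1-\Delta\rho$.
\end{lemma}

\begin{proof}
Put $\beta_u=\lambda_u(1-\rho)^{d_u^-}$. By \eqref{eq:expand}, $f_w\ge\beta_w-O(k/r+\xi_w)$ almost everywhere. Sum \eqref{eq:expand} over $u$, use \eqref{eq:clone}, and let $\rho(z)$ tend to $\rho$. This yields
\[
h\le\sum_u\beta_u(1-d_u^-\rho)+O(km/r^2).
\]
Applying \eqref{eq:expand} to $W_r$, for which every $f_u$ equals $1$, gives
\[
\frac{p_r(H-u)}{p_r(H)}(1-1/r)^{d_u^-}=1+\frac{d_u^+}r+O(\xi_u).
\]
The left side is at least $\beta_u$, because $W$ is tame and $\rho\ge1/r$ by Tur\'an's theorem. Hence
\[
h\le\sum_u\max\{0,1-d_u^-\rho\}+\frac mr+O(km/r^2)\le h-m\min\{1/\Delta,\rho\}+\frac mr+O(km/r^2).
\]
So $\min\{r/\Delta,r\rho\}\le1+O(k/r)=1+O(\eps\eta)$. As $\Delta/r\le1-2\eta$, it follows that $r\rho\le1+O(\eps\eta)$, and the lemma follows.
\end{proof}

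\begin{lemma}\label{lem:multi}
Every maximizer is multipartite.
\end{lemma}

\begin{proof}
The adjacency matrix of the orientation has row sums at most $k$ and column sums at most $\Delta$. Hence
\begin{equation}\label{eq:norm}
\|\bA\|\le2\sqrt{k\Delta}\le2\sqrt\eps\,r ,
\end{equation}
and $\theta\rho\le(1+\|\bA\|)\rho=O(\sqrt\eps)$ in Corollary~\ref{cor:spectral}.

Suppose $u$ is not deep and $w\in N(u)$. We claim that, in a random homomorphism of $H-u$, the conditional mean of $1/\mu(L_u)$ given $x_w$ is $O(1)$. This is clear for light $u$, where $\mu(L_u)\ge7/8$. For heavy $u$, first expose $w$ and the heavy neighbors of $u$. They leave available a set of measure at least $1/2$. Then expose the other neighbors $v$ one at a time. Each is light, so it has conditional density at most $2$. It changes the current available set $L$ to $L'=L\setminus B_{x_v}$. By Lemma~\ref{lem:sharp}, $\mu(L')\ge\eta\ge\rho$, so $\mu(L')\ge\mu(L)/2$ and
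\[
\frac{\mu(L)}{\mu(L')}\le1+\frac{2\mu(L\cap B_{x_v})}{\mu(L)} .
\]
The right side has conditional mean at most $1+4\rho$. The claim follows, with the bound $2(1+4\rho)^\Delta\le2e^4$.

For deep $u$ we use $1/\mu(L_u)\le1/\eta\le r/k$. The degrees of the deep vertices sum to $O(km/r)$. So \eqref{eq:g} and \eqref{eq:basic} give
\[
\sum_u\br{\frac{|\sigma_z(L_u)|}{\mu(L_u)}}_u=O(m)\int(g_z^++g_z^-).
\]
Integrating over $z$ and applying Corollaries~\ref{cor:spectral} and~\ref{cor:edge}, we get $cm\tau\le O(\sqrt\eps)m\tau$. Thus $\tau=0$, and Lemma~\ref{lem:tau} applies.
\end{proof}

\subsection{Multipartite balancing and completion}

For multipartite $W$, a random homomorphism is a random proper coloring. As in Fadnavis's treatment of claw-free graphs \cite{Fad2}, fix two colors $i\ne j$ and consider the components $Q$ of the subgraph that they induce. Let $\delta_Q\ge0$ be the difference between the sizes of the two sides of $Q$, and put $X=\sum_Q(\delta_Q^2-|Q|)$.

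\begin{lemma}\label{lem:Kempe}
Let $W$ be tame and multipartite, with $\rho\le2/r$, $\Delta\rho\le1$ and $q_i,q_j>0$. Then $\E X<0$.
\end{lemma}

\begin{proof}
The quantity $\delta_Q^2-|Q|$ is the sum of $(-1)^{\operatorname{dist}_Q(u,v)}$ over ordered pairs of distinct vertices of $Q$. Let $X_\ell$ count the paths with $\ell$ edges, as vertex sequences, that use only the colors $i$ and $j$. Then
\[
X\le-X_1+X_2+\sum_{\ell\ge4}X_\ell .
\]
Corollary~\ref{cor:edge} gives $\E X_1\ge cmq_iq_j$. By \eqref{eq:basic}, a given path with $\ell$ edges is counted with probability at most $2\Lambda^{\ell+1}\rho^{\ell-1}q_iq_j$. For $\ell\ge2$, there are at most $\|\bA\|^{\ell-2}\sum_ud_u^2\le2m\Delta\|\bA\|^{\ell-2}$ such paths. So \eqref{eq:norm} gives $\sum_{\ell\ge4}\E X_\ell=O(\eps)mq_iq_j$.

Consider the paths $(u,w,v)$. If $v$ is heavy, splitting by the direction of $wv$ shows that there are at most $2km+k\Delta|D|=O(km)$ of them. So paths with a heavy end contribute $O(\eps)mq_iq_j$ to $\E X_2$. A light vertex $v$, given all other colors, takes any one color with probability at most $8\rho/7$. Hence paths with two light ends contribute at most
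\[
\frac87\sum_{(u,w):\ uw\in E(H),\ u\notin D}\rho d_w\,\Prb(u,w\text{ have colors in }\{i,j\})\le\frac47\E X_1 .
\]
The last step holds because the coefficients $\rho d_w$ belonging to one edge sum to at most $1$. Altogether, $\E X\le-\frac37\E X_1+O(\eps)mq_iq_j<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}\textup{(1)}]
By Lemma~\ref{lem:multi}, a maximizer has some profile $\bq$. All $q_i$ are positive, since otherwise splitting a class would increase $\Phi_H$. Suppose $q_i/q_j=e^{2y}$ with $y>0$. Vary $y$, keeping $q_i+q_j$ and the other coordinates fixed. The two colorings of a component $Q$ have total weight
\[
2\Bigl(\frac{q_i+q_j}{2\cosh y}\Bigr)^{|Q|}\cosh(\delta_Qy).
\]
Since $\tanh(ny)\le n\tanh y$ for integers $n\ge0$, Lemmas~\ref{lem:sharp} and~\ref{lem:Kempe} give
\[
\frac{\mathrm d}{\mathrm dy}\log\Phi_H=\E\sum_Q\bigl(\delta_Q\tanh(\delta_Qy)-|Q|\tanh y\bigr)\le\tanh y\cdot\E X<0 .
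\]
This contradicts maximality, so $\bq$ is uniform.

Now take $W=W_r$, and let $n_i$ be the number of vertices of color $i$. The left side of \eqref{eq:hessian} equals $r^2p_r(H)\,\E[(n_1-n_2)^2-n_1-n_2]$. The colors $1$ and $2$ can be swapped independently on each component, so this equals $r^2p_r(H)\E X<0$. Lemma~\ref{lem:transfer} completes the induction.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}\textup{(2)}]
Fix $\Delta$, $k$ and $r=\Delta+\lfloor k/8\rfloor\ge\Delta+2$, and let $N\to\infty$. Take a set $I$ of $N\Delta$ vertices and $k$ independent uniformly random ordered partitions of $I$ into $N$ blocks of size $\Delta$. For each block, add a vertex joined to that block. The resulting bipartite graph $H$ is $k$-degenerate, with maximum degree $\Delta$ and $m=kN\Delta$.

Color $H$ uniformly at random with $r$ colors. The color proportions on $I$ equal a given vector $\alpha$ with probability at most $e^{-N\Delta\kappa}$, where $\kappa=\sum_i\alpha_i\log(r\alpha_i)$. Given the coloring of $I$, the colors listed along one random partition form an independent $\alpha$-distributed sequence conditioned on having proportions $\alpha$. This conditioning event has probability $e^{-o(N)}$. So the edges belonging to that partition are properly colored with probability at most
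\[
e^{o(N)}\Bigl(\frac1r\sum_i(1-\alpha_i)^\Delta\Bigr)^N .
\]
Put $y_i=r\alpha_i-1$ and $s=\Delta/(r-1)\le1$. Comparing second derivatives shows that $e^{-sy}-1+sy\le(1+y)\log(1+y)-y$ for $y\ge-1$. Therefore
\[
\frac1r\sum_i(1-\alpha_i)^\Delta\le(1-1/r)^\Delta\,\frac1r\sum_ie^{-sy_i}\le(1-1/r)^\Delta e^\kappa .
\]
Since $k\le\Delta$ and there are $e^{o(N)}$ vectors $\alpha$, some choice of $H$ has $p_r(H)\le e^{o(N)}(1-1/r)^m$.

Let $\bq$ give mass $q=k/(20\Delta)$ to one color and equal masses to the others. Csikv\'ari and Lin \cite{CL} proved that $p_n(J)\ge(1-1/n)^{e(J)}$ for every bipartite $J$ and every integer $n\ge2$. Using the special color only on $I$, and writing $\beta=(1-\frac1{r-1})^k\le e^{-k/r}$, we obtain
\[
\Phi_H(\bq)\ge(1-q)^{kN}\bigl(q+(1-q)\beta\bigr)^{N\Delta}.
\]
Hence
\begin{equation}\label{eq:lower}
\frac1m\log\frac{\Phi_H(\bq)}{p_r(H)}\ge\frac{\log(1-q)}\Delta+\frac{\log\bigl(1+q(e^{k/r}-1)\bigr)}k-\frac1{r(r-2)}-o(1).
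\end{equation}
For $q\le1/20$ and $0\le y\le1$, we have $\log(1-q)\ge-q-q^2$ and $\log(1+q(e^y-1))\ge qy+q(1-q)y^2/2$. Also
\[
\frac1\Delta-\frac1r\le\frac k{8\Delta^2},\qquad\frac{(1-q)k}{2r^2}\ge\frac{3k}{8\Delta^2}.
\]
Up to $o(1)$, the right side of \eqref{eq:lower} is thus at least
\[
\frac{qk}{4\Delta^2}-\frac{q^2}\Delta-\frac1{\Delta^2}=\frac{k^2}{100\Delta^3}-\frac1{\Delta^2}>0 .
\]
So $\Phi_H(\bq)>p_r(H)$ for large $N$, and large complete $r$-partite graphs with profile $\bq$ contain more copies of $H$ than the Tur\'an graph.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Conjecture~\ref{conj} remains open in general. By Theorem~\ref{thm:sparse}, a counterexample must have more than $cr^2$ edges on fewer than $r$ vertices. By Corollary~\ref{cor:reduce}, it must also have a maximizer that is not multipartite. The remaining task is therefore to prove $\tau=0$ for dense graphs outside the scope of Theorem~\ref{thm:quasi}. For such graphs our bound on the right side of \eqref{eq:second} is no longer small compared with $P(z)$.

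Taking $k=\Delta$ and a small fixed $q$ in \eqref{eq:lower} shows that a general sufficient condition $r\ge C\Delta$ requires $C\ge1/\log2$. It would be interesting to know whether $r\ge(1/\log2+o(1))\Delta$ always suffices.

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.
\bibitem{AES} B. Andr\'asfai, P. Erd\H os and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.
\bibitem{BW} J. E. Bartels and D. J. A. Welsh, The Markov chain of colourings, in \emph{Integer Programming and Combinatorial Optimization}, Lecture Notes in Comput. Sci. 920, Springer, 1995, 373--387.
\bibitem{BN} B. Bollob\'as and V. Nikiforov, Degree powers in graphs with forbidden subgraphs, \emph{Electron. J. Combin.} 11 (2004), R42.
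\bibitem{ChenLiu} W. Chen and X. Liu, Strong stability from vertex-extendability and applications in generalized Tur\'an problems, arXiv:2406.05748.
\bibitem{CL} P. Csikv\'ari and Z. Lin, Sidorenko's conjecture, colorings and independent sets, \emph{Electron. J. Combin.} 24 (2017), P1.2.
\bibitem{Dong} F. M. Dong, Proof of a chromatic polynomial conjecture, \emph{J. Combin. Theory Ser. B} 78 (2000), 35--44.
\bibitem{Erdos} P. Erd\H os, On the graph theorem of Tur\'an (in Hungarian), \emph{Mat. Lapok} 21 (1970), 249--251.
\bibitem{Fad1} S. Fadnavis, A generalization of the birthday problem, arXiv:1105.0698.
\bibitem{Fad2} S. Fadnavis, A note on the shameful conjecture, \emph{European J. Combin.} 47 (2015), 115--122.
\bibitem{GP} D. Gerbner and C. Palmer, Some exact results for generalized Tur\'an problems, \emph{European J. Combin.} 103 (2022), 103519.
\bibitem{Survey} D. Gerbner and C. Palmer, Survey of generalized Tur\'an problems---counting subgraphs, arXiv:2506.03418.
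\bibitem{HV} T. P. Hayes and E. Vigoda, Coupling with the stationary distribution and improved sampling for colorings and independent sets, \emph{Ann. Appl. Probab.} 16 (2006), 1297--1318.
\bibitem{LM} B. Lidick\'y and K. Murphy, Maximizing five-cycles in $K_r$-free graphs, \emph{European J. Combin.} 97 (2021), 103367.
\bibitem{Lovasz} L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.
\bibitem{MNNRW} N. Morrison, JD Nir, S. Norin, P. Rz\k{a}\.zewski and A. Wesolek, Every graph is eventually Tur\'an-good, \emph{J. Combin. Theory Ser. B} 162 (2023), 231--243.
\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\bibitem{WKZ} Y. Wang, L. Kang and X. Zhao, Tur\'an-good monotonicity thresholds, arXiv:2608.17134.
\bibitem{Yang} J. Yang, Every graph is eventually Tur\'an-good and Tur\'an-stable, arXiv:2609.29493.
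\bibitem{ZKW} X. Zhao, L. Kang and Y. Wang, A vertex-linear threshold for eventually Tur\'an good and the cluster method, arXiv:2609.25038.
\end{thebibliography}

\end{document}
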